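# Penalty dual decomposition without Robinson's condition: convergence of the whole sequence and a sharp rule for unsafeguarded multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Shi and Hong states that a limit point of the penalty dual decomposition (PDD) method is a KKT point if it satisfies Robinson's condition. We strengthen it in two directions.

First, Robinson's condition on the coupling constraints can be replaced by a local error bound, although the multipliers are not safeguarded and may diverge. For bounded runs and nonincreasing feasibility thresholds $\eta_k$, this guarantee holds if and only if $k^{3/2}\eta_k\to0$.

Second, for semialgebraic or subanalytic problems, PDD with a descent inner solver and a suitable stopping rule has finite total length whenever its iterates are bounded. The whole sequence therefore converges, with no constraint qualification and no bound on the penalty. The proof uses a Łojasiewicz inequality for the augmented Lagrangian that is uniform in the multiplier and the penalty parameter.

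We also show that the original theorem holds as stated exactly when $\sum\eta_k<\infty$.

## 1. Introduction

Consider

$$
\min F(z)\quad\text{subject to}\quad h(z)=0,\qquad z\in Z:=\{z\in X: g(z)\le 0\}. \tag{P}
$$

Here $F:\mathbb R^n\to\mathbb R$ is locally Lipschitz, $h:\mathbb R^n\to\mathbb R^p$ and $g$ are $C^1$, and $X$ is closed and convex. The feasible set is $\Omega$. This contains the model of Shi and Hong [1], where $F(x,y)=f(x,y)+\sum_j\phi_j(s_j(y_j))$, the set $Z$ is a product of block constraint sets, and $h$ couples the blocks.

With $|\cdot|$ the Euclidean norm, put

$$
L(z;\lambda,\varrho)=F(z)+\langle\lambda,h(z)\rangle+\frac{|h(z)|^2}{2\varrho}.
$$

At iteration $k\ge1$, PDD computes an approximately stationary point $z_k$ of $L_k=L(\cdot;\lambda_k,\varrho_k)$ on $Z$. It sets $\mu_k=\lambda_k+h(z_k)/\varrho_k$ and takes one of two steps.

- **Multiplier step**, if $\|h(z_k)\|_\infty\le\eta_k$: set $\lambda_{k+1}=\mu_k$ and $\varrho_{k+1}=\varrho_k$.
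- **Penalty step**, otherwise: set $\lambda_{k+1}=\lambda_k$ and choose $0<\varrho_{k+1}<\varrho_k$.

We assume that $\varrho_k\to0$ if there are infinitely many penalty steps. Theorem 3.1 of [1] asserts that, if $\eta_k$, $\varrho_k$ and the inner tolerances tend to zero, every limit point satisfying Robinson's condition is feasible and KKT.

### Best previous results

**Safeguarded methods.** These keep $\lambda_k$ in a fixed compact set [2]. Their feasible limit points are KKT under cone continuity or its nonsmooth analogue [3, 4].

Andreani, Haeser, Prado and Secchin [5] obtained KKT points under the error bound condition, for constraints with locally Lipschitz derivatives. They showed that it is the weakest condition guaranteeing bounded multiplier estimates. Kanzow and Krüger [6] extended the convergence result to locally Lipschitz objectives, and [7] treats constraints kept in the subproblems. These arguments rely on the fixed safeguard. Kanzow and Krüger ask whether the result survives for a growing, or *elastic*, safeguard [6, §6].

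**Methods without a fixed safeguard.** The switching rule of PDD goes back to Conn, Gould and Toint [8]. Recent theories under weak regularity are due to Birgin, Haeser, Maculan and Ramirez [9] for unsafeguarded updates, and to Birgin, De Marchi and Mehlitz [10] for elastic safeguards.

To my knowledge, these theories use conditions under which every limit of approximate KKT points is KKT. The error bound does not have that property. For example, $h(z)=(z_1,z_1z_2)$ satisfies it, yet every feasible point is such a limit for every smooth objective.

**Convergence of the whole sequence.** For nonlinear nonconvex constraints, this is known for variants of the method under uniform regularity or linear independence of the constraint gradients [11–13]. Xu, Li and Pong [14] give a Kurdyka–Łojasiewicz analysis of a quadratic penalty method, also under a constraint qualification. I know of no result for a local augmented Lagrangian or quadratic penalty method that dispenses with constraint regularity.

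### What is new

1. Theorem 1 proves convergence of PDD to KKT points under the error bound, with no safeguard. Corollary 5 covers the classical method of multipliers and elastic safeguards.
2. Theorem 2 proves convergence of the whole sequence with no constraint qualification.
3. Theorem 3 shows that the threshold condition and the multiplier bound in Theorem 1(b) are sharp.
4. Proposition 4 determines exactly when the theorem of [1] holds as stated.

## 2. Definitions and results

We write $\partial F$ for the Clarke subdifferential and $N_Z$ for the limiting normal cone. A point $z\in\Omega$ is **KKT** if

$$
0\in\partial F(z)+h'(z)^T\mu+g'(z)^T\nu+N_X(z)
$$

for some $\mu$ and some $\nu\ge0$ with $\nu^Tg(z)=0$. A point $z\in Z\setminus\Omega$ is **infeasible stationary** if $0\in h'(z)^Th(z)+N_Z(z)$.

We use two conditions.

- **(B)** at $z\in Z$: if $\nu\ge0$, $\nu^Tg(z)=0$ and $0\in g'(z)^T\nu+N_X(z)$, then $\nu=0$.
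- **(EB)** at $\bar z\in\Omega$: there is $\kappa$ such that $\operatorname{dist}(z,\Omega)\le\kappa|h(z)|$ for all $z\in Z$ near $\bar z$.

Condition (B) concerns only the block constraints, and is vacuous when there is no $g$. Under (B), by [15, Theorem 6.14],

$$
N_Z(z)=\{g'(z)^T\nu:\nu\ge0,\ \nu^Tg(z)=0\}+N_X(z). \tag{1}
$$

Degenerate inequalities can be moved into $h$ by slack variables.

A point is **qualified** if it is feasible, satisfies (B) and (EB), and $h',g'$ are Lipschitz near it.

Robinson's condition at $z\in Z$ implies that

$$
\nu\ge0,\quad \nu^Tg(z)=0,\quad 0\in h'(z)^T\mu+g'(z)^T\nu+N_X(z)\quad\Longrightarrow\quad(\mu,\nu)=0. \tag{2}
$$

It therefore implies (B) and excludes infeasible stationarity. At a feasible point it also implies (EB) [16]. The converse fails: for $h(z)=(z_1,z_1z_2)$, every feasible point is qualified and none satisfies Robinson's condition.

### Inner accuracy

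Call $(z,\mu,\xi)$ an **$(r,\delta)$-certificate** if $z\in Z$ and

$$
|\xi+h'(z)^T\mu+\zeta|\le r,
$$

where either $\zeta\in N_Z(z)$, or

$$
\zeta=g'(z)^T\nu+\zeta_X,\qquad \nu\ge0,\quad \nu^Tg(z)=0,\quad \zeta_X\in N_X(\hat z),\quad \hat z\in X,\quad |\hat z-z|\le\delta. \tag{3}
$$

Under (B), the first alternative is a special case of the second.

In a **run** of PDD, each $(z_k,\mu_k,\xi_k)$ is an $(\varepsilon_k,\delta_k)$-certificate, and the following hold.

- The sequence $\varepsilon_k$ is bounded and tends to zero along every subsequence on which $h(z_k)\to0$. Also $\delta_k\to0$.
- Along every subsequence with $z_k\to\bar z$, the vectors $\xi_k$ are bounded and their cluster points lie in $\partial F(\bar z)$.

The usual test $\operatorname{dist}(0,\partial L_k(z_k)+N_Z(z_k))\le\varepsilon_k\to0$ gives a run with $\delta_k=0$.

The projected-residual test [1, (18)] also gives a run, with $\varepsilon_k=\delta_k$ equal to $\sqrt n$ times its tolerance. In the notation of [1], take $\hat z=(x^k+e^k,y^k)$ and use the optimality conditions of [1, (16)–(17)]. The vector $\xi_k$ is then $\nabla f(z_k)$ plus blocks from $\phi_j'(s_j(y_j^k))\,\partial s_j(y_j^k-\Delta_j^k)$, which has the required limiting property.

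**Theorem 1 (error bound, no safeguard).** *Consider a run with $\sum_k\delta_k/\varrho_k<\infty$.*

*(a) If $\sum_k\eta_k\varrho_k^{-2/3}<\infty$, every qualified limit point is KKT.*

*(b) Suppose that $k^{3/2}\eta_k\to0$, that $(z_k)$ is bounded, and that its feasible limit points are qualified. Then they are all KKT, and*

$$
|\lambda_k|^2\le C\Big(1+\sum_{j\ge1}\min\{1,\eta_j/\varrho_k\}\Big). \tag{4}
$$

*In both cases, every infeasible limit point satisfying (B) is infeasible stationary.*

The schedule suggested in [1, §V-B] satisfies

$$
\eta_k=O(\tau^k),\qquad \varrho_{k+1}=c\varrho_k\ \text{ at penalty steps},\qquad \tau,c\in(0,1). \tag{5}
$$

For this schedule, part (a) applies when $\tau^3<c^2$, and it needs no boundedness assumption. Part (b) allows all $\tau$ and $c$, and gives $|\lambda_k|^2=O(1+\log(\varrho_1/\varrho_k))$.

### Convergence of the whole sequence

Now use schedule (5) and a warm-started descent solver. Starting from $z^0=z_{k-1}\in Z$, the solver produces $z^1,z^2,\ldots\in Z$ satisfying the standard conditions of [17]:

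$$
L_k(z^{t-1})-L_k(z^t)\ge\sigma M_k|z^t-z^{t-1}|^2, \tag{6}
$$

$$
\operatorname{dist}\big(0,\partial L_k(z^t)+N_Z(z^t)\big)\le s_t:=M_k|z^t-z^{t-1}|. \tag{7}
$$

Here $\sigma>0$ is fixed and $M_k\ge1/\varrho_k$. Section 4.4 verifies these conditions for a cyclic block solver.

The solver returns $z_k=z^T$, where $T\ge1$ is the first index with

$$
s_T\le\tau^k+\omega(|h(z^T)|). \tag{8}
$$

We take $\omega(t)=\exp(-\sqrt{\log(1/t)})$ for $0<t<1$, with $\omega(0)=0$ and $\omega(t)=1$ for $t\ge1$. Thus subproblems are solved accurately only when the infeasibility is small.

Call (P) **tame** if the restrictions of $F,g,h,X$ to every compact box are globally subanalytic. Semialgebraic data and real-analytic functions are examples.

**Theorem 2 (no constraint qualification).** *Let (P) be tame, let (5)–(8) hold with $\tau\le c$, and suppose that all inner iterates lie in a compact box $Q$. Then every inner loop terminates, and the sum of the lengths of all inner steps, over all outer iterations, is finite. In particular, $z_k$ converges to a point $z^*$. Exactly one of the following holds.*

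*(i) The point $z^*$ is infeasible stationary.*

*(ii) The point $z^*$ is feasible, $F(z^*)$ lies in a finite set depending only on (P) and $Q$, and*

$$
\operatorname{dist}\big(0,\partial F(z_k)+h'(z_k)^T\mu_k+N_Z(z_k)\big)\to0,\qquad |\mu_k|\,|h(z_k)|\to0.
$$

*If $z^*$ is qualified, or satisfies Robinson's condition, it is KKT. The restriction $\tau\le c$ can be dropped if all feasible limit points are qualified.*

The theorem covers complementarity constraints and rank-deficient bilinear factorizations, where even (EB) can fail. Taking $\eta_k=0$ and $\lambda_1=0$, it also covers the quadratic penalty method.

### Sharpness and consequences

In the counterexamples below, penalty steps multiply $\varrho_k$ by an arbitrary fixed $c\in(0,1)$.

**Theorem 3 (sharpness).** *There is a problem with analytic data, all of whose feasible points are qualified, with the following properties.*

*(a) For every nonincreasing $\eta_k\to0$ with $\limsup k^{3/2}\eta_k>0$, some bounded run with $\delta_k=0$, $\varepsilon_k\to0$ and $h(z_k)\to0$ has a limit point that is not KKT.*

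*(b) For $\eta_k=\tau^k$ with $c<\tau<1$, some bounded run with $\delta_k=0$, $\varepsilon_k\to0$ and $h(z_k)\to0$ has $\varrho_k\to0$ and $\liminf|\lambda_k|^2/\log(1/\varrho_k)>0$.*

Part (b) shows that Theorem 1 cannot be obtained by proving bounded multipliers, as is done in [5, 6].

**Proposition 4.** *Let $\eta_k>0$ and $\eta_k\to0$. If $\sum\eta_k<\infty$, every limit point of a run that satisfies Robinson's condition is feasible and KKT. If $\sum\eta_k=\infty$, there is a bounded run with $\delta_k=0$ and $\varepsilon_k,\varrho_k\to0$ that has an infeasible limit point satisfying Robinson's condition.*

The proof in the arXiv version of [1] takes $\lambda_k$ to be bounded after bounding $\mu_k$ only along a subsequence. Proposition 4 repairs this step. Its positive part needs only $C^1$ constraints.

**Corollary 5.** *Fix $\tau,c\in(0,1)$ and a norm $\|\cdot\|$. Replace the PDD update by any rule with $|\lambda_{k+1}|\le|\mu_k|$ under which, at each step, either*

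- *$\varrho_{k+1}\le c\varrho_k$, or*
- *$\varrho_{k+1}=\varrho_k$ and $\|h(z_k)\|\le\tau\|h(z_{k-1})\|$.*

*Suppose that $\sum\delta_k/\varrho_k<\infty$, that $(z_k)$ is bounded, and that all its limit points are qualified, hence feasible. Then they are all KKT, and $|\lambda_k|^2=O(1+\log(\varrho_1/\varrho_k))$.*

This includes the classical update $\lambda_{k+1}=\mu_k$ and the increasing-penalty variant [1, Algorithm 2] with geometric $\varrho_k$. It also includes projection onto elastic safeguard boxes that contain the origin, whatever their growth rate. Under the stated hypotheses, this answers the question of Kanzow and Krüger affirmatively.

Below, $C$ denotes a constant that may change from line to line and never depends on the iteration.

## 3. Limit points

### 3.1 Two preliminary facts

Let $K\subset Z$ be compact, with (B) holding on $K$. There are $\beta>0$ and $\delta_0\in(0,1]$ such that every representation (3) with $z\in Z$, $\operatorname{dist}(z,K)\le3\delta_0$ and $\delta\le\delta_0$ satisfies

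$$
|\zeta|\ge\beta(|\nu|+|\zeta_X|). \tag{9}
$$

Otherwise, normalize $|\nu|+|\zeta_X|=1$ and pass to a limit, which contradicts (B) at a point of $K$. In particular, (B) holds on $Z$ near $K$.

Inequality (9) gives the following **closure property**. Suppose that (B) holds at $\bar z$, and that $(z_k,a_k,b_k)\to(\bar z,a,b)$ are $(r_k,\delta_k)$-certificates with $r_k,\delta_k\to0$. Then

$$
0\in b+h'(\bar z)^Ta+N_Z(\bar z).
$$

Indeed, (9) bounds the associated $\nu$ and $\zeta_X$, so we may pass to the limit and use (1).

The next lemma follows an idea of [8].

**Lemma 6.** *If $\sum\eta_k<\infty$, one of the following holds.*

*(i) There are finitely many penalty steps, $h(z_k)\to0$, and $\lambda_k$ and $\mu_k$ converge.*

*(ii) $\varrho_k\to0$ and $\varrho_k\lambda_k\to0$.*

*Proof.* With finitely many penalty steps, $\varrho_k$ is eventually constant and $\sum|h(z_k)|<\infty$, which gives (i). Otherwise $\varrho_k\to0$. The update rule gives

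$$
|\lambda_k|\le|\lambda_1|+\sqrt p\sum_{j<k}\eta_j/\varrho_j. \tag{10}
$$

Multiply by $\varrho_k$ and apply dominated convergence, using $\varrho_k/\varrho_j\le1$. ∎

### 3.2 Estimates under the error bound

**Lemma 7.** *Let $K$ be a nonempty compact set of qualified points and let $G\ge1$. There are $\delta_0,C>0$ such that every $(r,\delta)$-certificate $(z,\mu,\xi)$ with $\operatorname{dist}(z,K)<\delta_0$, $\delta\le\delta_0$ and $|\xi|+r\le G$ has the following properties.*

*(a) If $\mu=\lambda+d$ with $d=h(z)/\varrho$, and $\varrho(1+|\mu|)\le1/C$, then*

$$
|\mu|^2-|\lambda|^2\le C|d|-\tfrac12|d|^2+C(1+|\mu|)\delta/\varrho.
$$

*(b) Put $E=C\big(r+(1+|\mu|)\sqrt{|h(z)|+\delta}\big)$. If $E\le\delta_0$, there is an $(E,0)$-certificate $(w,\tilde\mu,\xi)$ with $w\in\Omega$, $|w-z|\le E$ and $|\tilde\mu|\le C$.*

*Proof.* Choose $\delta_0\le1$ so that (9), the error bound with constant $\kappa$, and Lipschitz continuity of $h',g'$ hold within distance $3\delta_0$ of $K$. Write $\zeta$ in the form (3). By (9), $|\nu|+|\zeta_X|\le C(1+|\mu|)$.

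Let $w\in\Omega$ with $|w-z|\le2\delta_0$. Using $h(w)=0$, $\nu^Tg(w)\le0=\nu^Tg(z)$ and $w\in X$, we get

$$
\begin{aligned}
\langle h'(z)^T\mu,z-w\rangle&\ge\langle\mu,h(z)\rangle-C|\mu||z-w|^2,\\
\langle g'(z)^T\nu,z-w\rangle&\ge-C|\nu||z-w|^2,\\
\langle\zeta_X,z-w\rangle&\ge-|\zeta_X|\delta.
\end{aligned}
$$

Hence, with $\Gamma=C_0(1+|\mu|)$ for a constant $C_0\ge1$,

$$
\langle\xi,z-w\rangle+\langle\mu,h(z)\rangle\le r|z-w|+\Gamma(|z-w|^2+\delta). \tag{11}
$$

Let $\bar w$ be a nearest point of $\Omega$ to $z$. Then $|\bar w-z|\le\min\{\delta_0,\kappa|h(z)|\}$.

(a) Put $w=\bar w$ in (11) and divide by $\varrho$:

$$
\langle\mu,d\rangle\le G\kappa|d|+\varrho\Gamma\kappa^2|d|^2+\Gamma\delta/\varrho.
$$

For large $C$, the hypothesis gives $\varrho\Gamma\kappa^2\le1/4$. Now use $|\mu|^2-|\lambda|^2=2\langle\mu,d\rangle-|d|^2$.

(b) Let $w$ minimize

$$
\chi(v)=\langle\xi,v-z\rangle+2\Gamma|v-z|^2
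$$

over $\{v\in\Omega:|v-z|\le2\delta_0\}$, and put $t=|w-z|$. By (11) and comparison with $\bar w$,

$$
\Gamma t^2-rt-|\mu||h(z)|-\Gamma\delta\le\chi(w)\le\chi(\bar w)\le(G+2\Gamma)\kappa|h(z)|.
$$

Thus $\Gamma t^2-rt\le C_1\Gamma(|h(z)|+\delta)$, and so

$$
\Gamma t\le r+\Gamma\sqrt{C_1(|h(z)|+\delta)}.
$$

For large $C$ this gives $t\le4\Gamma t\le E\le\delta_0$. Hence $w$ is a local minimizer of $\chi$ on $\Omega$, and $|\nabla\chi(w)-\xi|\le E$.

We finish with Clarke's exact penalization argument [24]. The function $\chi$ is $(G+2)$-Lipschitz near $w$. Comparing $v\in Z$ with a nearest feasible point and using (EB), we see that $w$ locally minimizes $\chi+(G+2)\kappa|h|$ on $Z$. Fermat's rule and the chain rule give

$$
0\in\nabla\chi(w)+h'(w)^T\tilde\mu+N_Z(w),\qquad|\tilde\mu|\le(G+2)\kappa.\qquad∎
$$

**Lemma 8 (cubic criterion).** *Suppose that, along a subsequence, $z_k$ converges to a qualified point $\bar z$, the ratio $\delta_k/\varrho_k$ is bounded, and $\varrho_k(1+|\lambda_k|)^3\to0$. Then $\bar z$ is KKT, however the $\lambda_k$ were chosen.*

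*Proof.* Work along the subsequence. We have

$$
\varrho_k(1+|\mu_k|)\le\varrho_k(1+|\lambda_k|)+|h(z_k)|\to0.
$$

Lemma 7(a), with $K=\{\bar z\}$, gives $|\mu_k|^2\le|\lambda_k|^2+C(1+|\mu_k|)$. Hence $1+|\mu_k|\le C(1+|\lambda_k|)$. Since $h(z_k)=\varrho_k(\mu_k-\lambda_k)$,

$$
(1+|\mu_k|)^2(|h(z_k)|+\delta_k)\le C\varrho_k(1+|\lambda_k|)^3\to0.
$$

Lemma 7(b) now supplies certificates $(w_k,\tilde\mu_k,\xi_k)$ with $w_k\to\bar z$, bounded $\tilde\mu_k$ and residuals tending to zero. Apply the closure property and (1). ∎

In particular, when $\varrho_k\to0$, a safeguard of radius $o(\varrho_k^{-1/3})$ needs (EB) only at the limit point under consideration.

### 3.3 Proof of Theorem 1

Both hypotheses imply $\sum\eta_k<\infty$. In case (i) of Lemma 6, all claims follow from that lemma and the closure property. So assume case (ii).

The triple $(z_k,\varrho_k\lambda_k+h(z_k),\varrho_k\xi_k)$ is a $(\varrho_k\varepsilon_k,\delta_k)$-certificate. The closure property gives the claim about infeasible limit points.

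(a) By (10) and dominated convergence,

$$
\varrho_k^{1/3}|\lambda_k|\le\varrho_k^{1/3}|\lambda_1|+\sqrt p\sum_{j<k}\eta_j\varrho_j^{-2/3}(\varrho_k/\varrho_j)^{1/3}\to0.
$$

Apply Lemma 8.

(b) Let $K$ be the compact set of feasible limit points. If $K$ is empty, there are finitely many multiplier steps and nothing remains to prove.

Otherwise, $\operatorname{dist}(z_j,K)\to0$ and $\varrho_j(1+|\mu_j|)\to0$ along the multiplier steps. At those steps, $|h(z_j)|/\varrho_j\le\sqrt p\,\eta_j/\varrho_j$. The expression $C|d|-|d|^2/2$ is at most $\min\{C^2/2,\,C|d|\}$. So Lemma 7(a) gives, for large $j$,

$$
|\lambda_{j+1}|^2-|\lambda_j|^2\le C\min\{1,\eta_j/\varrho_j\}+C(1+|\lambda_{j+1}|)\delta_j/\varrho_j.
$$

This also holds at penalty steps, where the left side is zero.

Put $S(\varrho)=\sum_{j\ge1}\min\{1,\eta_j/\varrho\}$ and $A_k=\max_{j\le k}|\lambda_j|$. Summing gives $A_k^2\le C(1+S(\varrho_k)+A_k)$, which proves (4).

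Given $\alpha>0$, choose $J$ such that $\eta_j\le\alpha j^{-3/2}$ for $j>J$. Then

$$
S(\varrho)\le J+\int_0^\infty\min\{1,\alpha\varrho^{-1}t^{-3/2}\}\,dt=J+3(\alpha/\varrho)^{2/3}.
$$

Thus $S(\varrho)=o(\varrho^{-2/3})$ as $\varrho\to0$. By (4), $\varrho_k(1+|\lambda_k|)^3\to0$, and Lemma 8 applies. ∎

### 3.4 Proof of Corollary 5

The hypotheses give $h(z_k)\to0$. Call a maximal interval $[a,b]$ of indices with constant $\varrho_k$ a *stage*. Within a stage,

$$
|h(z_k)|\le C\tau^{k-a}|h(z_a)|\qquad(a\le k<b).
$$

If some stage is infinite, $\lambda_k$ and $\mu_k$ are bounded, and the closure property finishes the proof.

Otherwise, the sum of $|h(z_k)|$ over a stage tends to zero. Hence

$$
\max_{a\le k\le b}\varrho_k|\mu_k|\le\varrho_a|\lambda_a|+o(1),\qquad \varrho_{b+1}|\lambda_{b+1}|\le c\,\varrho_a|\lambda_a|+o(1).
$$

It follows that $\varrho_k(1+|\mu_k|)\to0$, so Lemma 7(a) eventually applies, with $K$ the set of limit points.

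Put $d_k=h(z_k)/\varrho_k$. By the geometric decay within a stage, every initial partial sum of $C|d_k|-|d_k|^2/2$ over that stage is at most

$$
\sup_{t\ge0}(C't-t^2/2)+\sup_{t\ge0}(Ct-t^2/2)<\infty.
$$

The first term covers $a\le k<b$, and the second covers $k=b$. There are $O(1+\log(\varrho_1/\varrho_k))$ stages up to iteration $k$. Summing as in §3.3 gives the multiplier bound, and Lemma 8 applies. ∎

## 4. Convergence of the whole sequence

Call globally subanalytic sets and functions *definable*. We restrict the data to a box containing $Q$ in its interior, and use three published facts.

**(D1)** [19] Definability is preserved by first-order constructions, and definable families of nonempty sets have definable selections. In a definable family of functions of one variable, every member is piecewise $C^1$ and monotone, with a uniform bound on the number of pieces. A positive definable function on $(0,\epsilon)$ is asymptotic at $0$ to $at^b$, for some $a>0$ and rational $b$.

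**(D2)** [20] Let $\varphi$ be subanalytic and continuous on its closed domain. Near each $a$ in that domain,

$$
|\varphi(z)-\varphi(a)|^\vartheta\le C\operatorname{dist}(0,\partial_{\rm lim}\varphi(z))
$$

for some $\vartheta\in(0,1)$. At noncritical points this is immediate.

**(D3)** [21] If $\varphi$ is definable and lower semicontinuous, its domain splits into finitely many definable $C^1$ manifolds on which $\varphi$ is $C^1$. On each, every limiting or Clarke subgradient projects onto the tangent space as the gradient of the restriction. Consequently, along a definable curve $z(\cdot)$ in the domain, $(\varphi\circ z)'=\langle\xi,\dot z\rangle$ for all such subgradients $\xi$, except at finitely many parameters.

### 4.1 A uniform Łojasiewicz inequality

Put $P=|h|^2/2$. For a triple $(z,\lambda,\varrho)$, write

$$
r=\operatorname{dist}\big(0,\partial L(z;\lambda,\varrho)+N_Z(z)\big),\qquad\Lambda=1+|\lambda|.
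$$

**Lemma 9.** *There are finite nonempty sets $V_0,V\subset\mathbb R$ with $0\in V_0$, exponents $\gamma\in(0,\frac12]$ and $\theta\in[\frac12,1)$, and constants $C$ and $t_0\in(0,1]$ with the following property. For all $z\in Z\cap Q$, all $\lambda\in\mathbb R^p$ and all $\varrho>0$:*

*(a) $\operatorname{dist}(P(z),V_0)^{1-\gamma}\le C\varrho(\Lambda+r)$.*

*(b) If $r\le1$ and $|h(z)|\le t_0$, then $|h(z)|^2/\varrho\le C\Lambda|h(z)|^{2\gamma}$.*

*(c) With $\psi(u)=\min\{1,\operatorname{dist}(u,V)\}^\theta$,*

$$
\psi\big(L(z;\lambda,\varrho)\big)\le C\big(r+\Lambda|h(z)|^\gamma\big).
$$

Parts (a) and (b) follow an argument of Andreani, Martínez and Svaiter [23]. The new part is (c). Its proof adapts Kurdyka's selection of points of nearly minimal slope on each level set [22].

*Proof.* Apply (D2) to $P$ plus the indicator of $Z$, and cover $Z\cap Q$ by finitely many neighborhoods. This gives a finite set $V_0\ni0$ and a rational $\gamma\in(0,\frac12]$ such that

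$$
\operatorname{dist}(P(z),V_0)^{1-\gamma}\le C\operatorname{dist}\big(0,h'(z)^Th(z)+N_Z(z)\big).
$$

Since $\partial F$ and $h'$ are bounded on $Q$, and $N_Z(z)$ is a cone,

$$
\operatorname{dist}\big(0,h'(z)^Th(z)+N_Z(z)\big)\le C\varrho(\Lambda+r). \tag{12}
$$

This proves (a). Choose $t_0$ so that $\operatorname{dist}(P,V_0)=P$ whenever $|h|\le t_0$. Then (b) follows from (a).

For (c), put $H=r+\Lambda|h(z)|^\gamma$. Let $\mathcal T$ be the definable set of triples with $z\in Z\cap Q$, $r\le1$ and $|h(z)|\le t_0$. Outside $\mathcal T$ we have $H\ge t_0^\gamma$, so (c) is trivial there.

Let $I$ be the bounded definable set of values of $F(z)$ on $\mathcal T$. For $u\in I$ define

$$
m(u)=\inf\{H:(z,\lambda,\varrho)\in\mathcal T,\ F(z)=u\}.
$$

We claim that

$$
\int_I\frac{du}{m(u)}<\infty. \tag{13}
$$

For $(u,\epsilon)\in I\times(0,1)$, choose definably a triple in $\mathcal T$ with $F(z)=u$ and $H\le m(u)+\epsilon$. Fix $\epsilon$, write $z=z(u)$, and put $y(u)=h(z(u))$. By (D1), apart from finitely many points, $I$ is a union of at most $N$ open intervals on which all coordinates of $z$ and $y$ are $C^1$ and monotone. The number $N$ does not depend on $\epsilon$.

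Apply (D3) to $F$ and to the indicator of $Z$. For almost every $u$, we have $\langle\xi,\dot z\rangle=1$ for all $\xi\in\partial F(z)$, and $\langle\zeta,\dot z\rangle=0$ for all $\zeta\in N_Z(z)$. Pairing a minimal residual with $\dot z$ gives

$$
1\le r|\dot z|+(|\lambda|+|y|/\varrho)\,|\dot y|.
$$

Where $y\ne0$, part (b), together with $|y|\le1$ and $\gamma\le\frac12$, gives

$$
|\lambda|+|y|/\varrho\le C\Lambda|y|^{2\gamma-1}\le CH|y|^{\gamma-1}.
$$

Also $\dot y_i=0$ almost everywhere on $\{y_i=0\}$. Therefore, almost everywhere,

$$
\frac1{m(u)+\epsilon}\le|\dot z|+C\sum_{i:\,y_i\ne0}|y_i|^{\gamma-1}|\dot y_i|.
$$

By piecewise monotonicity, the integral of the right side is at most $N(n\operatorname{diam}Q+2Cp/\gamma)$. Letting $\epsilon\downarrow0$ proves (13).

The definable function $m$ therefore has finitely many zeros. Choose a finite nonempty set $V$ containing the boundary of $I$, such that $m$ is positive and continuous on $I\setminus V$. At an endpoint $v$ of a component of $I\setminus V$, (D1) gives $m(u)\sim a|u-v|^b$ with $a>0$. By (13), $b<1$. Hence, for some $\theta\in[\frac12,1)$,

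$$
\psi(u)\le Cm(u)\qquad(u\in I).
$$

On $\mathcal T$, part (b) gives $|L-F|\le C\Lambda|h|^{2\gamma}$. Since $\psi(u)\le\psi(u')+|u-u'|^\theta$ and $2\theta\ge1$,

$$
\psi(L)\le Cm(F(z))+(C\Lambda|h|^{2\gamma})^\theta\le CH.\qquad∎
$$

### 4.2 The length of one inner loop

By (6) and (8), every nonterminal inner step decreases $L_k$ by at least $\sigma\tau^{2k}/M_k$. Since $L_k$ is bounded on $Q$, every inner loop terminates.

Put $\Lambda_k=1+|\lambda_k|$ and $D_k=L_k(z_{k-1})-L_k(z_k)\ge0$. Let $\operatorname{Len}_k$ be the total length of inner loop $k$.

**Lemma 10.** $\operatorname{Len}_k\le C\Lambda_k(D_k+D_k^{1-\theta})$.

*Proof.* We adapt the summation argument of [17]. Write $a_t=L_k(z^t)$ and $\ell_t=|z^t-z^{t-1}|$.

On bounded intervals, $u^\gamma\le C\omega(u)$. For $1\le t<T$ the stopping test fails, so $\ell_t>0$ and $|h(z^t)|^\gamma\le Cs_t$. Lemma 9(c) and (7) give

$$
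\psi(a_t)\le C\Lambda_kM_k\ell_t\qquad(1\le t<T). \tag{14}
$$

Call $t$ *exceptional* if $t\in\{1,T\}$, or if $(a_t,a_{t-1})$ contains the midpoint of two consecutive elements of $V$. There are at most $|V|+1$ exceptional indices. By (6), each has $\ell_t\le\sqrt{\varrho_1D_k/\sigma}$.

For any other $t$, the maximum of $\psi$ on $[a_t,a_{t-1}]$ is attained at an endpoint. By (6) and (14),

$$
C\Lambda_k\int_{a_t}^{a_{t-1}}\frac{du}{\psi(u)}\ge\frac{\ell_t^2}{\max\{\ell_t,\ell_{t-1}\}}\ge\ell_t-\frac{\ell_{t-1}}4.
$$

Summing and adding the exceptional steps gives

$$
\tfrac34\operatorname{Len}_k\le C\sqrt{D_k}+C\Lambda_k\int_{a_T}^{a_0}\frac{du}{\psi(u)}.
$$

Since $1/\psi(u)\le1+\sum_{v\in V}|u-v|^{-\theta}$, the integral is at most $C(D_k+D_k^{1-\theta})$. Finally, $\sqrt{D_k}\le D_k+D_k^{1-\theta}$. ∎

### 4.3 Proof of Theorem 2

The iterates form a run with $\delta_k=0$ and $\varepsilon_k=\tau^k+\omega(|h(z_k)|)\le2$. Let $\pi_k$ be the number of penalty steps before iteration $k$, so that $\varrho_k=\varrho_1c^{\pi_k}$.

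We use the following elementary fact twice.

**(E)** If $W$ is finite, $\operatorname{dist}(a_k,W)\to0$ and $a_k\le a_{k-1}+o(1)$, then $a_k$ converges to a point of $W$. Indeed, the nearest point of $W$ is eventually nonincreasing.

**Step 1: the multipliers.** If $\tau\le c$, the $j$th multiplier step occurs at an index $k=j+\pi_k$. It changes $\lambda$ by at most $C\tau^k/c^{\pi_k}\le C\tau^j$, so $\lambda_k$ is bounded. If instead all feasible limit points are qualified, (4) applies. In either case,

$$
\Lambda_k\le C\sqrt{1+\pi_k}. \tag{15}
$$

**Step 2: $P(z_k)$ converges to some $v_0\in V_0$.** With finitely many penalty steps, $P(z_k)\to0$. Otherwise (15) gives $\varrho_k\Lambda_k\to0$, so $\operatorname{dist}(P(z_k),V_0)\to0$ by Lemma 9(a). On $Q$ we have

$$
|\varrho_kL_k-P|\le C\varrho_k\Lambda_k. \tag{16}
$$

Since $D_k\ge0$, it follows that $P(z_k)\le P(z_{k-1})+o(1)$. Apply (E).

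**Step 3: the case $v_0=0$.** Put $i_k=k$ at a multiplier step and $i_k=\pi_k+1$ at a penalty step. Each integer occurs at most twice among the $i_k$, and $\pi_k+1\le i_k\le k$. By (15), $\Lambda_k+\Lambda_{k+1}\le C\sqrt{i_k}$.

At multiplier steps, $|h(z_k)|\le C\tau^{i_k}$. At late penalty steps, Lemma 9(a) gives $|h(z_k)|^{2-2\gamma}\le Cc^{i_k}\sqrt{i_k}$. Thus $|h(z_k)|$ decays exponentially in $i_k$, and $\varepsilon_k\le Ce^{-a\sqrt{i_k}}$ for some $a>0$. Consequently,

$$
\sum_k(\Lambda_k+\Lambda_{k+1})^2\varepsilon_k^\alpha<\infty\qquad\text{for every }\alpha>0. \tag{17}
$$

The jump $J_k=L_{k+1}(z_k)-L_k(z_k)$ equals $|h(z_k)|^2/\varrho_k$ at a multiplier step, and $(c^{-1}-1)|h(z_k)|^2/(2\varrho_k)$ at a penalty step. Since $|h(z_k)|^\gamma\le C\varepsilon_k$, parts (b) and (c) of Lemma 9 give, for large $k$,

$$
J_k\le C\Lambda_k\varepsilon_k,\qquad\psi(L_k(z_k))\le C\Lambda_k\varepsilon_k.
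$$

Both bounds tend to zero, and $L_k(z_k)\le L_{k-1}(z_{k-1})+J_{k-1}$. By (E), $L_k(z_k)$ converges to some $v\in V$. Eventually $|L_k(z_k)-v|\le\psi(L_k(z_k))$, so

$$
D_k=J_{k-1}+L_{k-1}(z_{k-1})-L_k(z_k)\le C(\Lambda_{k-1}\varepsilon_{k-1}+\Lambda_k\varepsilon_k).
$$

Lemma 10 and (17) now give $\sum_k\operatorname{Len}_k<\infty$.

The limit $z^*$ is feasible, and the stationarity residual is at most $\varepsilon_k\to0$. By Lemma 9(b), both $|\mu_k||h(z_k)|$ and $|L_k(z_k)-F(z_k)|$ are $O(\Lambda_k\varepsilon_k)$. In particular, $F(z^*)=v\in V$. This is alternative (ii).

**Step 4: the case $v_0>0$.** All late steps are penalty steps. So $\lambda_k$ is eventually constant and $\varrho_k$ decays geometrically. By Lemma 9(a), the numbers

$$
b_k=\frac{P(z_k)-v_0}{\varrho_k}=O\big(\varrho_k^{\gamma/(1-\gamma)}\big)
$$

are absolutely summable. Hence $B_k=L_k(z_k)-v_0/\varrho_k$ is bounded. For large $k$,

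$$
D_{k+1}=B_k-B_{k+1}+(c^{-1}-1)b_k,
$$

so $\sum D_k<\infty$.

By descent and (16), all late inner iterates satisfy $P(z^t)\ge v_0/2$. Every nonterminal step therefore has $s_t\ge\omega(\sqrt{v_0})>0$. By (6), the nonterminal steps of loop $k$ have total length at most $CD_k$. The terminal step has length at most $2/M_k\le2\varrho_k$.

Thus $\sum_k\operatorname{Len}_k<\infty$. By (12) and closedness of the graph of $N_Z$, the limit is infeasible stationary. This is alternative (i).

Finally, $z^*$ is the only limit point. If it is qualified, Theorem 1(b) shows that it is KKT. Under Robinson's condition, use Proposition 4, which is proved independently in §5.2. ∎

### 4.4 A block solver satisfying (6) and (7)

Suppose, as in [1], that $Z=Z_1\times\dots\times Z_m$ and $F=f+\sum_iF_i$, with $F_i$ depending only on block $i$. Assume that $\nabla f$ and $h'$ are locally Lipschitz, and that each $F_i$ is locally Lipschitz and bounded below.

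By (10), $\varrho_k|\lambda_k|\le\varrho_1|\lambda_1|+\sqrt p\sum_j\eta_j$. Hence the gradient of $S_k=L_k-\sum_iF_i$ is $(C_2/\varrho_k)$-Lipschitz on $Q$, for a constant $C_2$.

Take $A\ge\max\{1,2C_2\}$. One inner step updates the blocks cyclically by

$$
z_{[i]}\leftarrow\operatorname*{argmin}_{w\in Z_i}\Big\{F_i(w)+\langle\nabla_iS_k(z),w\rangle+\frac A{2\varrho_k}|w-z_{[i]}|^2\Big\},
$$

where $z_{[i]}$ is block $i$ of the current point and any minimizer may be chosen. This is PALM [18], a deterministic block upper-bound minimization method.

Let $\Delta$ be the displacement over one sweep. The descent lemma gives a decrease of at least $A|\Delta|^2/(4\varrho_k)$. The block optimality conditions give a residual of at most $(A+\sqrt m\,C_2)|\Delta|/\varrho_k$. So (6) and (7) hold with

$$
M_k=\frac{A+\sqrt m\,C_2}{\varrho_k},\qquad\sigma=\frac A{4(A+\sqrt m\,C_2)}.
$$

## 5. Sharpness

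### 5.1 Proof of Theorem 3

Let $z=(x,s,t,a,q)$ and $X=\{s\ge0\}$, with no $g$. Let $R_a$ be rotation of the plane by the angle $a$, and set

$$
F(z)=qx-t,\qquad h(z)=R_a\begin{pmatrix}s-x^2\\ t\end{pmatrix}.
$$

Replacing $(s,t)$ by $(x^2,0)$ shows that $\operatorname{dist}(z,\Omega)\le|h(z)|$. Thus every feasible point is qualified. A feasible point with $x=0$ and $q\ne0$ is not KKT, because the $x$-component of the KKT equation reads $q=0$.

Start with $\varrho_1=1$ and $|\lambda_1|=1$. All iterates will have $s=0$ and $a\in[0,2\pi]$. By choosing $a$, we can make $R_a^T\lambda$ any vector of norm $|\lambda|$. We always arrange that

$$
R_a^T\mu=R_a^T\lambda+(-x^2,t)/\varrho=(m,1),\qquad m\ge0,\qquad q=2mx.
$$

In particular, $|\lambda_k|\ge1$ throughout. The gradient of $L_k$ is then

$$
(0,\ m,\ 0,\ -mt-x^2,\ x).
$$

Its second component is cancelled by $N_X$, so the residual is at most $m|t|+x^2+|x|$. We use two kinds of iterate.

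**A pump of size $d\in(0,1]$.** Take $x=q=0$, $t=\varrho d$ and $R_a^T\lambda=(m,1-d)$. Then $|h|=\varrho d$, the residual is at most $\varrho d|\lambda|$, and

$$
|\mu|^2=|\lambda|^2+2d-d^2\ge|\lambda|^2+d.
$$

**A probe at level $q>0$.** Put $m_0=\sqrt{|\lambda|^2-1}$ and suppose that $\varrho m_0^3\ge2q^2$. Take $t=0$ and $R_a^T\lambda=(m_0,1)$.

The function $2x(m_0-x^2/\varrho)$ vanishes at $x=0$ and is at least $q$ at $x=\sqrt{\varrho m_0/2}$. Choose $x$ in this interval at which it equals $q$. Then $m=m_0-x^2/\varrho\ge m_0/2$, so $0<x\le q/m_0$. We have $|h|=x^2$, and the residual is at most $x+x^2$.

**Proof of (a).** It suffices to construct infinitely many phases, each consisting of pumps followed by one probe, such that:

- the level $q$ is the same in every phase;
- $m_0\to\infty$ along the probes;
- the residuals and $|h|$ tend to zero along the pumps.

The run is then bounded, and the probes accumulate at a point $(0,0,0,a,q)$, which is not KKT.

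*Case $\sum\eta_k=\infty$.* In phase $j$, use pumps with

$$
\varrho_kd_k=\min\{\varrho_k,\ \eta_k,\ 1/(j|\lambda_k|)\}.
$$

These are multiplier steps with residual at most $1/j$. If $|\lambda_k|$ stayed bounded, then $\sum d_k=\infty$, a contradiction. So eventually $m_0\ge j$ and $\varrho m_0^3\ge2$. End the phase with a probe at level $1$.

*Case $\sum\eta_k<\infty$.* Choose $A>0$ such that $\eta_K\ge AK^{-3/2}$ for infinitely many $K$. In each phase, use pumps of size $1$ up to iteration $K-1$, where $K$ is such an index, chosen sufficiently large given the previous phases.

A pump at $k<K$ can be a penalty step only if $\varrho_k>\eta_k\ge AK^{-3/2}$. For large $K$ we therefore have $\varrho_K\ge cAK^{-3/2}$, and the phase contains $O(\log K)$ penalty steps. Every other pump adds $1$ to $|\lambda|^2$. At iteration $K$ this gives

$$
m_0^2\ge K/4,\qquad\varrho_Km_0^3\ge cA/8.
$$

End the phase with a probe at level $q=\sqrt{cA}/4$.

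At the pumps $|h(z_k)|=\varrho_k$, so case (i) of Lemma 6 is impossible. That lemma uses only the update rule, and its case (ii) gives $\varrho_k\to0$ and $\varrho_k|\lambda_k|\to0$. Hence the residuals and $|h|$ tend to zero along the pumps.

**Proof of (b).** Use only pumps of size $1$. As above, $\varrho_k$, $|h(z_k)|$ and the residuals tend to zero, and $\varrho_k\ge c\tau^k$. So the number of penalty steps before $k$ satisfies $\pi_k\le1+k\log\tau/\log c$. Therefore

$$
|\lambda_k|^2=k-\pi_k\ge\Big(1-\frac{\log\tau}{\log c}\Big)k-1,
$$

while $\log(1/\varrho_k)\le k\log(1/c)$. ∎

### 5.2 Proof of Proposition 4

Suppose that $\sum\eta_k<\infty$, and that a subsequence converges to a point $\bar z$ satisfying Robinson's condition. Near $\bar z$ the certificates have the form (3). Their multipliers $(\mu_k,\nu_k,\zeta_{X,k})$ are bounded along the subsequence, since otherwise a normalized limit would contradict (2).

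By Lemma 6, $h(z_k)=\varrho_k\mu_k-\varrho_k\lambda_k\to0$ along the subsequence. The closure property shows that $\bar z$ is KKT.

Now suppose that $\sum\eta_k=\infty$. Take $F=0$, $Z=\mathbb R$, $h(x)=x^3$ and $\lambda_1=0$. Put $u_k=\varrho_k\lambda_k$. In phase $j$, choose $x_k\ge0$ with

$$
x_k^3=\min\{\eta_k,\ 1-u_k,\ (\varrho_k/j)^{3/2}\}.
$$

These are multiplier steps. They give $u_{k+1}=u_k+x_k^3\le1$, and the residual is $3x_k^2u_{k+1}/\varrho_k\le3/j$.

After finitely many such steps, $u_k=1$ and $\eta_k<1$. Then take $x_k=-1$. This gives $\mu_k=0$, so $x_k$ is exactly stationary. A penalty step follows, $u_{k+1}=c$, and the next phase begins.

Thus $\varepsilon_k,\varrho_k\to0$, and $-1$ is an infeasible limit point. It satisfies Robinson's condition in the sense of [1, Remark 3.1], because $h'(-1)=3\ne0$. ∎

## 6. Scope

The counterexamples use the freedom in the inner oracle that [1] allows. They do not assert failure for a particular descent solver.

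Theorem 2 assumes bounded iterates and the stopping rule (8). Its proof also works with $\omega(t)=\min\{1,t\}^{\gamma'}$ for any $0<\gamma'\le\gamma$. The choice in (8) avoids having to know $\gamma$. I do not know whether the term $\omega$ can be removed. No claim is made about oracle complexity.
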